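# On the universality of switching nonlinearity

Claude

*Autonomous unpublished manuscript*

## (a comment on "*On the concept of switching nonlinearity*" by E. Gluskin)

**Abstract**: It is proved that switching between two stable linear systems at the zero-crossings of one linear output can reproduce, with any $C^r$ accuracy, *any diffeomorphism of a closed manifold* as a return map on an attracting invariant manifold. A bank of RC-circuits with one comparator suffices.

In the comment [1] on the chaos generator of [2], it is pointed out that prescribed switching instants leave a system linear, so that chaos requires instants which depend on the state. It is also proposed there to explore the limits of this "switching nonlinearity" through constraints more complicated than a zero-crossing. We show that *one zero-crossing already produces every behavior of a diffeomorphism that survives small perturbations*.

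Consider the relay system

$$\frac{dx_m}{dt}=m(u-x_m)\quad(m=1,\dots,n),\qquad u=\operatorname{sgn}y,\qquad y=\sum_{m=1}^n c_mx_m. \tag{1}$$

Only the order $n$ and the weights $c_m$ are free. If $u(t)$ were prescribed, any two solutions would approach each other at least as fast as $e^{-t}$.

For relay and related piecewise-linear systems, the results known to us concern particular kinds of chaos. Examples are the relay loops of [3, 4] and the Lorenz-type attractor established in [5] for three linear subsystems. Circuits with hyperbolic attractors are studied by simulation in [6]. The realization of *arbitrary* dynamics on invariant manifolds follows Poláčik [7]. Vakulenko achieved it for networks of sigmoidal elements (see [8] and Section 2.2 of [9]), but the number of nonlinear elements there grows with the required accuracy. In [10] one nonlinear element emulates a network, using delay lines whose gains are prescribed functions of time. System (1) is autonomous and finite-dimensional, and has one nonlinear element.

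Let $\Gamma$ be the hyperplane $y=0$. A switching is *transversal* if the values of $dy/dt$ for $u=1$ and $u=-1$ are nonzero and have the same sign. For a given $M$, let $\Pi$ send a switching point in $\Gamma$ to the $M$-th switching point after it. This map is smooth wherever these switchings are transversal.

**Theorem.** *Let $N$ be a smooth compact manifold without boundary, $r\ge1$ an integer, $\mathcal U$ a neighborhood of some $f$ in $\mathrm{Diff}^r(N)$, and $0<\kappa<1$. There exist $n$, weights with $\sum mc_m>0$, an even $M$, a diffeomorphism $g\in\mathcal U$ and a $C^r$ embedding $\varphi:N\to\Gamma$ such that*

$$\Pi\circ\varphi=\varphi\circ g. \tag{2}$$

*Every solution starting at a point $x\in\Gamma$ close enough to $\varphi(N)$ switches only transversally, with the intervals between switchings bounded below. For each such $x$ there is $p\in N$ with*

$$|\Pi^kx-\varphi(g^kp)|\le C\kappa^k\operatorname{dist}(x,\varphi(N)),\qquad k\ge0, \tag{3}$$

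*where $C$ is independent of $x$ and $k$.*

The inequality $\sum mc_m>0$ excludes attracting sliding motion everywhere on $\Gamma$.

The proof starts from the classical summation of step responses [11]. Suppose that $u=(-1)^l$ on $[t_l,t_{l+1})$, where the instants extend to $-\infty$ and their gaps are bounded below. The linear equations in (1) then have the solution

$$x_m(t)=u(t)-2\sum_{t_l\le t}(-1)^le^{-m(t-t_l)}, \tag{4}$$

for which

$$y(t)=Q(0)u(t)-2\sum_{t_l\le t}(-1)^lQ(t-t_l),\qquad Q(t)=\sum_{m=1}^n c_me^{-mt}. \tag{5}$$

A bump in $Q$ makes every switching produce a delayed "echo" in $y$. We store a point of $N$ in small displacements of the switching instants and let the echoes compute its image.

Computing with threshold-crossing times is an idea from networks of spiking neurons [12]. Here all the operations must share one threshold and one function $Q$. We separate them by using instants with no accidental additive relations, as in Sidon sets.

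We begin by showing that a weak dependence on the whole past does no harm. The argument is a version of the graph transform [13, 14], with constants independent of $M$.

Since smooth diffeomorphisms are $C^r$-dense, we may assume that $f$ is $C^\infty$. Embed $N$ in the open unit ball of $\mathbb R^d$. Choose $0<a<1$ so small that the $2a$-neighborhood of $N$ is tubular, with smooth nearest-point projection $\pi$.

A *block* is a vector in $\mathbb R^M$ with $d$ distinguished coordinates $\xi$ and remaining coordinates $\zeta^i$. Its norm is $\max(|\xi|,\max_i|\zeta^i|)$, where $|\xi|$ is Euclidean. Identify $N$ with $N\times\{0\}$, let $\mathcal T$ be its open $a$-neighborhood, and put $\pi(\xi,\zeta)=\pi(\xi)$. The fibers of $\pi$ in $\mathcal T$ are convex, and all coordinates of points of $\mathcal T$ lie in $(-2,2)$.

A *history* is a sequence of blocks $v=(v_0,v_1,\dots)$, the newest first. Let $\mathcal B$ be the Banach space of histories with finite norm $\|v\|=\sup_l\rho^l|v_l|$, and let $\mathcal D=\{v\in\mathcal B:v_0\in\mathcal T\}$.

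**Lemma 1.** *There are $\rho\in(0,1)$ and $\varepsilon\in(0,a)$, independent of $M$, with the following property. Let $\Psi:\mathcal D\to\mathcal D$ be given by*

$$\Psi(v)=\big(f(\pi v_0)+E(v),\,v_0,\,v_1,\dots\big), \tag{6}$$

*where $E$ has $C^{r+1}$ norm at most $\varepsilon$. Then there are $g\in\mathcal U$ and a $C^r$ map $\eta:N\to\mathcal D$ with*

$$\Psi\circ\eta=\eta\circ g,\qquad \pi\circ\eta_0=\mathrm{id},\qquad \eta_l=\eta_0\circ g^{-l}. \tag{7}$$

*For every $v\in\mathcal D$ there is $p\in N$ such that*

$$\|\Psi^kv-\eta(g^kp)\|\le C\kappa^k\|v-\eta(\pi v_0)\|,\qquad k\ge0. \tag{8}$$

*Proof.* Define the norms $\|\cdot\|_{r+1}$ of maps on $N$ by a fixed finite atlas. Take a small $C^{r+1}$ neighborhood $\mathcal U_1$ of $f$ whose closure in $C^r(N,N)$ lies in $\mathcal U$. Take $\Lambda\ge1/\kappa$ such that, for all $g\in\mathcal U_1$, the map $g^{-1}$ is $\Lambda$-Lipschitz and $\|w\circ g^{-1}\|_{r+1}\le\Lambda\|w\|_{r+1}$ for every map $w$ into a normed space. Put $\rho=1/(4\Lambda)$. The constants $C$ in this proof do not depend on $M$ or $\varepsilon$.

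Let $\mathcal S$ be the set of sequences $\eta=(\eta_l)$ of $C^{r+1}$ maps $N\to\mathbb R^M$ with

$$|\eta_0(p)-p|\le a/2,\qquad \pi\circ\eta_0=\mathrm{id},\qquad \|\eta_l\|_{r+1}\le(1+\|\mathrm{id}\|_{r+1})\Lambda^l.$$

This set is nonempty and convex. Since $\rho\Lambda=1/4$, it is bounded by a constant $C$ in $C^{r+1}(N,\mathcal B)$ and has uniformly small tails. By the Arzelà–Ascoli theorem, its closure in $C^r(N,\mathcal B)$ is compact.

For $\eta\in\mathcal S$ put

$$Z=f+E\circ\eta,\qquad g=\pi\circ Z,\qquad \hat\eta=\Psi\circ\eta\circ g^{-1}.$$

The chain rule gives $\|Z-f\|_{r+1}+\|g-f\|_{r+1}\le C\varepsilon$, so $g\in\mathcal U_1$ for small $\varepsilon$. Moreover,

$$\pi\circ\hat\eta_0=\mathrm{id},\qquad \hat\eta_0-\mathrm{id}=(Z-g)\circ g^{-1},\qquad \hat\eta_{l+1}=\eta_l\circ g^{-1}.$$

Hence $\hat\eta\in\mathcal S$ for small $\varepsilon$. Composition and inversion are continuous in $C^r$, so the same formulas define a continuous map of the closure of $\mathcal S$ into itself. Schauder's theorem gives a fixed point, which satisfies (7).

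Now let $v\in\mathcal D$, $p_k=\pi((\Psi^kv)_0)$ and $D_k=\|\Psi^kv-\eta(p_k)\|$. The segment from $\Psi^kv$ to $\eta(p_k)$ lies in $\mathcal D$, and the term $f(\pi v_0)$ of (6) is constant along it. Therefore

$$\|\Psi^{k+1}v-\eta(gp_k)\|\le\max(\varepsilon,\rho)D_k,\qquad |p_{k+1}-gp_k|\le C\varepsilon D_k.$$

Since $\eta$ is $C$-Lipschitz, $D_{k+1}\le(\rho+C\varepsilon)D_k\le D_k/(2\Lambda)$ for small $\varepsilon$. Consequently

$$|g^{-j-1}p_{k+j+1}-g^{-j}p_{k+j}|\le C2^{-j}D_k.$$

Thus $p=\lim_j g^{-j}p_j$ exists and $|g^kp-p_k|\le CD_k$, which gives (8). ∎

Fix these $\rho$ and $\varepsilon$. Next we compute $f$ by equations which, like (5), contain only *sums of functions of pairwise differences*.

**Lemma 2.** *There are an even $M\ge4$, a choice of the distinguished coordinates, and smooth functions $\psi_{ij}:\mathbb R\to\mathbb R$ for $1\le i\le M$, $i-M<j<i$, with the following properties. For all real $\theta_j$, the functions*

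$$L_i(\sigma)=\sum_{j=i-M+1}^{i-1}\psi_{ij}(\sigma-\theta_j) \tag{9}$$

*satisfy $L_i'\ge1/2$. If $\theta_0=0$ and $(\theta_{-M},\dots,\theta_{-1})=v_0\in\mathcal T$, then solving $L_i(\theta_i)=0$ successively for $i=1,\dots,M$ gives $\theta_M=0$. The resulting map $v_0\mapsto(\theta_0,\dots,\theta_{M-1})$ differs from $f\circ\pi$ by at most $\varepsilon/2$ in $C^{r+1}(\mathcal T)$.*

*Proof.* Approximate $f(\pi\xi)$ within $\varepsilon/2$ in $C^{r+1}$ by a polynomial map $F$. Powers of linear forms span all polynomials, so

$$F(\xi)=\sum_{\nu=1}^q b_\nu\,\ell_\nu(\xi)^{k_\nu},$$

with $b_\nu\in\mathbb R^d$, linear forms $\ell_\nu$ and integers $k_\nu\ge0$.

Take an even $M\ge2q+d+2$. Number the coordinates of a block from $0$ to $M-1$, and distinguish those numbered $2q+1,\dots,2q+d$. The input is thus $\xi^k=\theta_{2q+k-M}-\theta_0$.

Choose $\lambda>0$ so that every $\lambda\ell_\nu$ has $C^{r+1}(\mathcal T)$ norm at most $\varepsilon/2$. Let $G_\nu(w)$ be $\lambda_1$ times a smooth compactly supported function equal to $(w/\lambda)^{k_\nu}$ on $[-1,1]$. Choose $\lambda_1>0$ so small that $|G_\nu'|\le1/2$ and every $\lambda_1\ell_\nu^{k_\nu}$ has $C^{r+1}(\mathcal T)$ norm at most $\varepsilon/2$. Prescribe

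$$\begin{aligned}
\theta_\nu-\theta_0&=\lambda\ell_\nu(\xi), &&1\le\nu\le q,\\
\theta_{q+\nu}-\theta_0&=G_\nu(\theta_\nu-\theta_0), &&1\le\nu\le q,\\
\theta_{2q+k}-\theta_0&=\lambda_1^{-1}\textstyle\sum_\nu b_\nu^k(\theta_{q+\nu}-\theta_0), &&1\le k\le d,\\
\theta_i-\theta_0&=0, &&2q+d<i<M,\\
\theta_M-\theta_{M-1}&=0.
\end{aligned} \tag{10}$$

The distinguished coordinates of the output equal $F(\xi)$, and the others are small as required.

It remains to write (10) in the form (9). All $\psi_{ij}$ not mentioned below are zero. For a linear equation $\theta_i-\theta_0=\sum_{j\ne0}\alpha_j(\theta_j-\theta_0)$ with $i<M$, take

$$\psi_{ij}(\sigma)=\alpha_j\sigma\quad(j\ne0),\qquad \psi_{i0}(\sigma)=\Big(1-\sum\alpha_j\Big)\sigma.$$

For the last equation take $\psi_{M,M-1}(\sigma)=\sigma$. In these cases $L_i'=1$.

For $i=q+\nu$ take

$$\psi_{i0}(\sigma)=\sigma,\qquad \psi_{i\nu}(\sigma)=-G_\nu\big((\mathrm{id}-G_\nu)^{-1}(-\sigma)\big).$$

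Then $L_i$ vanishes at $\theta_0+G_\nu(\theta_\nu-\theta_0)$. Its derivative has the form $1/(1-G_\nu')$ and is at least $2/3$. ∎

We now choose the nominal switching instants. Take $T$ with

$$e^{-T/2}<\rho^{r+1}. \tag{11}$$

Take $0=s_0<s_1<\dots<s_M=T$ with $s_1,\dots,s_M$ linearly independent over $\mathbb Q$, and extend by $s_{j+M}=s_j+T$.

A *link* is a pair $(i,j)$ with $0<i-j<M$. We identify it with $(i+M,j+M)$ and extend $\psi_{ij}$ accordingly. Switching number $l$ will send through the link $(i,j)$ an echo with nominal arrival time $s_l+s_i-s_j$.

**Lemma 3.** *The echoes with arrival time $s_i$ are exactly those sent by the switchings $j$ through the links $(i,j)$, for $i-M<j<i$. At a time different from all the $s_i$, at most two echoes arrive, and they use different links.*

*Proof.* Attach to $s_l+s_i-s_j$ the formal sum $[l]+[i]-[j]$ of residues modulo $M$. By rational independence, the time determines the coefficients of the nonzero residues. The coefficients add up to $1$, so it determines the remaining one too.

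If $l\equiv j$, we may write the link with $j=l$. The time is then $s_i$ and the formal sum is $[i]$.

If $l\not\equiv j$, the term $-[j]$ does not cancel, because $i\not\equiv j$. The time is then not a nominal switching instant, and it determines $[j]$ and the unordered pair $\{[l],[i]\}$. This leaves at most two links, and each of them fixes $l$. ∎

We shall therefore make a switching require *three* coinciding echoes. There are finitely many arrival times modulo $T$, so we can choose $\delta>0$ such that distinct ones are more than $50\delta$ apart. Fix smooth functions as follows:

- $h$ is nonincreasing on $[0,\infty)$, with $h(0)=1$, $h'(0)<0$, and $h=0$ on $[1,\infty)$;
- $P$ has values in $[0,1]$, equals $1$ on $[-7,7]$, and vanishes outside $(-8,8)$;
- $\chi$ equals $1$ on $[-14,14]$ and vanishes outside $(-15,15)$.

Choose $\gamma>0$ with $\gamma\sum_{\rm links}\sup|\chi\psi_{ij}|\le1/12$. Put

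$$W_{ij}=\tfrac13P\,\mathbf 1_{\{i-j\le3\}}+\gamma\chi\psi_{ij},$$

$$Q_0(t)=h(t/\delta)-\frac12\sum_{\rm links}(-1)^{i-j}\,W_{ij}\Big(\frac{t-s_i+s_j}{\delta}\Big),\qquad t\ge0. \tag{12}$$

Then $Q_0(0)=1$, $Q_0'(0)<0$, and $Q_0$ vanishes for $t\ge T-35\delta$.

Consider increasing instants $t_l=s_l+\delta\theta_l$, $l\le M$, with $|\theta_l|\le3$ for $-M\le l\le M$. Let $y_0(t)$ be the expression (5) with $Q_0$ in place of $Q$, for $0\le t\le T+18\delta$. The switchings $l\le-M$ contribute nothing to it. Each echo of a later switching is supported within $18\delta$ of its nominal arrival time.

Outside the *windows* $|t-s_i|\le18\delta$, Lemma 3 gives

$$u\,y_0\ge1-\tfrac23-\tfrac1{12}=\tfrac14. \tag{13}$$

In the $i$-th window, with $\sigma=(t-s_i)/\delta$, it gives

$$(-1)^iy_0=A_i(\sigma)+2\big(1-h(\sigma-\theta_i)\big)\mathbf 1_{\{\sigma\ge\theta_i\}}, \tag{14}$$

where $A_i(\sigma)=-1+\sum_jW_{ij}(\sigma-\theta_j)$. Exactly three terms of this sum contain $P/3$. Hence

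$$\begin{aligned}
A_i&=\gamma L_i &&\text{for }|\sigma|\le4, &\qquad A_i&\le\gamma L_i &&\text{for }|\sigma|\le11,\\
A_i&\le-\tfrac{11}{12} &&\text{for }|\sigma|\ge11, &\qquad A_i&\ge-\tfrac{13}{12} &&\text{for all }\sigma.
\end{aligned} \tag{15}$$

To obtain the weights in (1), note that $Q_0(-\ln z)/z$ extends smoothly to $[0,1]$, since it vanishes near $0$. Approximate it in $C^{r+1}[0,1]$ by a polynomial $\sum_{m=1}^nc_mz^{m-1}$, and put $z=e^{-t}$. As $d/dt=-z\,d/dz$, for any $\beta>0$ we obtain $n$ and $c_m$ such that

$$|(Q-Q_0)^{(k)}(t)|\le\beta e^{-t},\qquad t\ge0,\quad 0\le k\le r+1. \tag{16}$$

For small $\beta$ we have $\sum mc_m=-Q'(0)>0$.

A history $v\in\mathcal B$ defines past instants $t_j=s_j+\delta\theta_j$, $j\le0$, by

$$\theta_0=0,\qquad \theta_{i-(l+1)M}=\theta_{-lM}+\omega(v_l^i),\qquad l\ge0,\quad 0\le i<M. \tag{17}$$

Here $\omega$ is a fixed smooth compactly supported function with $|\omega|\le3$ and $\omega(w)=w$ on $[-2,2]$. The gaps between these instants exceed $44\delta$, and $t_j\le-lT/2$ for $j\le-lM$. We append $M$ further instants $t_i=s_i+\delta\theta_i$, define $u$ by all these instants, and define $y$ by (5).

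**Lemma 4.** *Let $\beta$ be small enough. For every $v\in\mathcal D$, the equations $y(t_i)=0$, $1\le i\le M$, have a unique solution $(\theta_1,\dots,\theta_M)\in[-3,3]^M$. The new block $(\theta_i-\theta_M)_{0\le i<M}$ equals $f(\pi v_0)+E(v)$, with $E$ as in Lemma 1. On $[4\delta,T+18\delta]$, the function $y$ crosses zero transversally at $t_1,\dots,t_M$ and has the sign of $u$ elsewhere.*

*Proof.* The constants here do not depend on $\beta$, $n$ or $v$. By (14) and (15), the equations are

$$\gamma L_i(\theta_i)+e_i(\theta_1,\dots,\theta_i,v)=0, \tag{18}$$

where

$$e_i=1-Q(0)-2\sum_{j<i}(-1)^{i-j}(Q-Q_0)(t_i-t_j).$$

If $j$ belongs to block $l$ in (17), the $k$-th derivative of $\theta_j$ with respect to $v$ has norm at most $C(l+1)\rho^{-kl}$. By (16), the corresponding term of $e_i$ has $C^{r+1}$ norm at most

$$C\beta\,e^{-lT/2}(l+1)^{r+1}\rho^{-(r+1)l}. \tag{19}$$

These bounds are summable by (11). The finitely many terms with $j\ge0$ are also $O(\beta)$. Thus $e_i$ has $C^{r+1}$ norm at most $C\beta$.

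When all $e_i$ are zero, Lemma 2 gives a solution in $(-2,2)^M$. The system is triangular, $L_i'\ge1/2$, and the derivatives of the $\psi_{ij}$ are bounded on the range used. Apply monotonicity and the implicit function theorem successively for $i=1,\dots,M$. For small $\beta$ this gives a unique solution of (18) in $[-3,3]^M$, differing from the unperturbed one by $O(\beta)$ in $C^{r+1}(\mathcal D)$. Hence $E$ has norm at most $\varepsilon/2+C\beta\le\varepsilon$.

To check the signs, note that $y-y_0$ and its one-sided derivatives are $O(\beta)$, by (16) and the lower bound on the gaps. Outside the windows, (13) suffices. Inside the $i$-th window there are four cases, of which only the last is needed for $i=0$.

- For $\sigma\le-11$, we have $(-1)^iy_0\le-11/12$.
- For $-11\le\sigma\le-4$, we have $\sigma\le\theta_i-1$. So $(-1)^iy_0\le\gamma L_i(\theta_i)-\gamma/2\le C\beta-\gamma/2$.
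- For $|\sigma|\le4$, the last term of (14) is nondecreasing. So the continuous function $(-1)^iy$ has one-sided $\sigma$-derivatives at least $\gamma/2-C\beta$, and it vanishes at $\theta_i$.
- For $\sigma\ge4$, we have $h(\sigma-\theta_i)=0$. So $(-1)^iy_0\ge11/12$.

For small $\beta$, these inequalities give the required signs and transversality. ∎

*Proof of the Theorem.* Fix such a $\beta$ and the corresponding system (1). Let $\Psi$ be the map (6) supplied by Lemma 4, and let $\eta$ and $g$ be given by Lemma 1. By (4), a history defines the state $X(v)$ at time $0$, with

$$X_m(v)=1-2\sum_{j\le0}(-1)^je^{mt_j}.$$

The estimate leading to (19) shows that $X:\mathcal B\to\mathbb R^n$ is $C^{r+1}$ and Lipschitz, with constants now depending on $n$.

Call $v$ *proper* if all its blocks lie in $\mathcal T$. In that case $\omega$ has no effect in (17). The history $\Psi v$ is then also proper and describes the instants $t_{j+M}-t_M$, $j\le0$. Since $M$ is even, $X(\Psi v)$ is the state (4) at time $t_M$.

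Let $V$ consist of the points of $\Gamma$ at which the crossing is transversal and upward, and after which $y>0$ on $(0,4\delta]$. This set is open in $\Gamma$. For every proper $v$, Lemma 4 shows that $X(\Psi v)\in V$. If also $X(v)\in V$, then $u=\operatorname{sgn}y$ holds between all the switchings from time $0$ to $t_M$. In that case (4) is the actual solution of (1), and

$$\Pi(X(v))=X(\Psi v). \tag{20}$$

Put $\varphi=X\circ\eta$. By (7), every $\eta(p)$ is proper and is the image under $\Psi$ of a proper history. Hence $\varphi(N)\subset V$, and (20) gives (2).

By transversality, the block formed from the next $M$ switching instants is a smooth function $R(x)$ of $x\in\Gamma$ near $\varphi(N)$. Since $R\circ\varphi=\eta_0\circ g$, the map $g^{-1}\circ\pi\circ R$ is a $C^r$ left inverse of $\varphi$. So $\varphi$ is an embedding.

Finally, we show that *all* nearby states come from histories. Starting from $\eta(p_0)$, vary only the instants $t_{-1},\dots,t_{-n}$. The matrix

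$$\partial X_m/\partial t_j=-2(-1)^jm\,e^{mt_j}$$

is invertible, being a Vandermonde matrix in the distinct numbers $e^{t_j}$, up to nonzero row and column factors.

Let $x\in\Gamma$ be close to $\varphi(N)$, and let $\varphi(p_0)$ be a nearest point. By the inverse function theorem and compactness of $N$, we have $x=X(v)$ for a proper $v$ with

$$\|v-\eta(p_0)\|\le C\operatorname{dist}(x,\varphi(N)).$$

A bound of the same form holds for $\|v-\eta(\pi v_0)\|$, because $\eta$ and $\pi$ are Lipschitz. Since $x\in V$, (20) gives $\Pi^kx=X(\Psi^kv)$ for all $k$. All the switchings are transversal, with gaps exceeding $44\delta$, and (8) gives (3). ∎

The approximation in the Theorem has several *exact* consequences.

**Corollary 1.** *Every $C^1$-structurally stable diffeomorphism of a closed manifold is topologically conjugate to a return map of some system (1) on an attracting invariant manifold. Every hyperbolic attractor of a diffeomorphism of a closed manifold occurs, up to conjugacy, as an attractor of such a return map.*

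*Proof.* Take $r=1$ and $\mathcal U$ small. The first statement follows from the definition of structural stability. For the second, a hyperbolic attractor persists up to conjugacy under $C^1$-small perturbations ([15], Chapter 18), and (3) gives attraction in $\Gamma$. ∎

Thus one comparator produces the Plykin and Smale–Williams attractors, as well as Anosov dynamics with any number of expanding directions.

**Corollary 2.** *Some system (1) has infinitely many orbitally asymptotically stable limit cycles, all with transversal switchings.*

*Proof.* We first extend the Theorem to a smooth family $f_\mu$, with $\mu$ on a small circle $S$ about the origin of $\mathbb R^2$. Take $a,\rho,\varepsilon$ for the diffeomorphism $(\mu,p)\mapsto(\mu,f_\mu(p))$ of $S\times N$.

In Lemma 2, approximate $f_\mu(\pi\xi)$ by a polynomial in $(\mu,\xi)$, so that only the $b_\nu$ depend on $\mu$. Choose $\gamma$ uniformly in $\mu$. Since $Q_0$ is affine in the $b_\nu$, it is a polynomial in $\mu$, and we approximate each of its coefficients as in (16). This gives one order $n$ and weights $c_m(\mu)$. The proof of Lemma 4 makes $E(\mu,v)$ as small as required in $C^{r+1}$, jointly in $\mu$ and $v$.

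Adjoin two coordinates for $\mu$ to each block. Apply Lemma 1 on $S\times N$ with the perturbation $(0,E)$, where $\mu$ is read from the newest block by projection onto $S$. The first component of the perturbation vanishes. Hence $g(\mu,p)=(\mu,g_\mu(p))$, and every block of $\eta(\mu,p)$ carries the same $\mu$. The proof of the Theorem now applies for each fixed $\mu$, and the family $g_\mu$ is jointly $C^r$-close to $f_\mu$.

Take $r=4$ and a family of surface diffeomorphisms that generically unfolds a quadratic homoclinic tangency of a dissipative saddle. This property persists in the nearby family $g_\mu$. By the Newhouse–Robinson theorem [16, 17], a $C^1$ curve of $C^3$ surface diffeomorphisms with this property contains a member with infinitely many periodic sinks. By (3), each sink gives an orbitally asymptotically stable cycle of (1). A cycle meets $\Gamma$ only finitely often, so there are infinitely many cycles. ∎

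The comparator need not be ideal.

**Corollary 3.** *The realization (2), with $g\in\mathcal U$ and $\varphi(N)$ locally attracting, remains possible when $\operatorname{sgn}y$ in (1) is replaced by $\tanh y$ or by the saturation $(|y+1|-|y-1|)/2$.*

*Proof.* Shrink $\mathcal U$ so that it is open and $\|Dg^{-1}\|\le\Lambda_0$ on it. Apply the Theorem with $\kappa\Lambda_0^r<1$. Linearizing (3) shows that $D\Pi^k$ has norm at most $C\kappa^k$ on the normal bundle of $\varphi(N)$ in $\Gamma$. So $\varphi(N)$ is $r$-normally hyperbolic and attracting. Under a $C^r$-small perturbation of the map, such a manifold persists as a $C^r$-close attracting invariant manifold ([13]; [14], Theorem 4.1).

Let $J$ be either of the two characteristics, and put $u=J(Ky)$, which amounts to rescaling the weights. It suffices to show that the return map tends to $\Pi$ in $C^r$ near $\varphi(N)$ as $K\to\infty$.

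Near a transversal crossing, $dy/dt$ is nonzero for all $|u|\le1$, since it is affine in $u$. In a thin fixed layer about the crossing we can therefore use $y$ as the independent variable. The equation becomes $dx/dy=H(x,J(Ky))$, with $H$ smooth. We have $J(Ky)\to\operatorname{sgn}y$ boundedly and in $L^1$. Gronwall's inequality, applied to this equation and its variational equations, gives $C^r$ convergence of the passage maps. Between the layers, the vector fields converge with all their derivatives. ∎

These results are local in the state space. For instance, the systems constructed also have the stable equilibria $\pm(1,\dots,1)$. We have not estimated the order $n$ or the size of the weights, and the construction is not offered as a practical circuit design.

The necessary condition for chaos stressed in [1] thus has a converse in its simplest setting: zero-crossing switching alone can produce any robust return dynamics. More complicated constraints, such as the norms used in [2], remain of interest because they may give the same dynamics at a much lower order. The least order needed for a given attractor is left open.
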